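\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Kummer's equation of the trilogarithm over the complex numbers\\ and over truncated polynomial algebras. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} {\small We determine the measurable local solutions, in complex variables, of the equation in nine unknown functions attached to Kummer's equation for $\Li_3$. They form a space of dimension $77$. We deduce that on $\C$ Kummer's equation has only the solutions found by Goncharov for his $22$-term equation, up to constants. This holds among measurable functions, and also among arbitrary functions with a limit at $0$. We then compare the two equations over $\C[\eps_1,\dots,\eps_n]/(\eps)^{N+1}$. For measurable functions, Kummer's equation implies Goncharov's if and only if $n\le2$ or $N\le1$. For $n=3$ we compute the exact difference between them.}
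\end{quote}

\section{Introduction}

The equation of Spence and Kummer for the trilogarithm involves the nine arguments
\begin{align*}
U_1&=x, & U_2&=y, & U_3&=\frac xy,\\
U_4&=\frac{1-y}{1-x}, & U_5&=\frac{x(1-y)}{y(1-x)}, & U_6&=xy,\\
U_7&=\frac{x(1-y)}{x-1}, & U_8&=\frac{1-y}{y(x-1)}, & U_9&=\frac{x(1-y)^2}{y(1-x)^2},
\end{align*}
with coefficients $(\mu_1,\dots,\mu_9)=(2,2,-1,2,2,-1,2,2,-1)$. It is a specialisation of the $22$-term equation of Goncharov \cite{Gon}, which defines the Bloch group of weight $3$ (see \cite{KRS} for its present role in $K$-theory).

Let $A$ be a finite-dimensional commutative local $\C$-algebra, with maximal ideal $\m$. The first example is $A=\C$. Put $A^\flat=(\C\setminus\{0,1\})+\m$. For $f:A^\flat\to\R$ and $t_0t_1t_2t_3=1$, let
\begin{align*}
\K f(x,y)&=\sum_{i=1}^9\mu_if(U_i),\\
\G f(t)&=\sum_if(t_i)+\sum_{i\ne j}f\Big(\frac{1-t_i}{1-t_j^{-1}}\Big)
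-\sum_{j=1}^3\Big[f(t_0t_j)+f\Big(\frac{(1-t_0)(1-t_j)}{(1-t_{j'}^{-1})(1-t_{j''}^{-1})}\Big)\Big],
\end{align*}
where $\{j,j',j''\}=\{1,2,3\}$. The second sum is Goncharov's, in the symmetric form of \cite[\S3.1]{Gan}. We say that $f$ \emph{solves} $(\K)$, or $(\G)$, if the corresponding sum is constant on the set where all its arguments lie in $A^\flat$. For $A=\C$, both equations are solved by the constants and by
$$\mathcal L_3(z)=\mathrm{Re}\big(\Li_3(z)-\log|z|\Li_2(z)+\tfrac13\log^2|z|\Li_1(z)\big)\quad\text{and}\quad \log|z|\,D_2(z),$$
where $D_2$ is the Bloch--Wigner function.

Goncharov showed that his equation characterises these two functions among continuous ones \cite[Theorem 1.10]{Gon}. As recalled in \cite[\S3.2]{Pir1}, he asked whether Kummer's equation is enough for this. Pirio \cite{Pir1,Pir2} approached the question through the equation
$$F_1(U_1)+F_2(U_2)+\dots+F_9(U_9)=0.\eqno(\E)$$
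He proved, as did G.~Robert independently, that its holomorphic solutions form a space of dimension $36$. From this he obtained a characterisation of the trilogarithm on the real half-line $]-\infty,1[$, among functions which are measurable \emph{and} continuous at $0$. That result does not concern functions of a complex variable, and it cannot detect $\log|z|\,D_2(z)$, which vanishes on $\R$.

We first extend the resolution of $(\E)$. Let $S\subset\C^2$ be the curve on which some $U_i$ equals $0$, $1$ or $\infty$, or some $dU_i\wedge dU_j$ with $i\neq j$ vanishes.

\begin{theo}\label{t1}
At any point of $\C^2\setminus S$, the measurable local solutions of $(\E)$, taken up to null sets, form a space of dimension $77$.
\end{theo}

A basis is given in part 2. In part 3.1 we use it to answer Goncharov's question on $\C$, under either one of the two hypotheses above.

\begin{theo}\label{t2}
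Let $f:\C\setminus\{0,1\}\to\R$ solve $(\K)$. Suppose that $f$ is measurable, or that $f$ has a finite limit at $0$. Then $f$ is a linear combination of $1$, $\mathcal L_3$ and $\log|z|\,D_2$. In particular $f$ solves $(\G)$.
\end{theo}

The question also makes sense over $A_{n,N}=\C[\eps_1,\dots,\eps_n]/(\eps_1,\dots,\eps_n)^{N+1}$. Truncated polynomials are the setting of the infinitesimal and additive trilogarithms \cite{EVG,Unv}. For $n=3$, put
$$\theta(t)=\frac{\det\big(\partial\log t_j/\partial\eps_i\big)^2_{1\le i,j\le3}}{(1-t_0)(1-t_1)(1-t_2)(1-t_3)}\ \in A/\m^N .$$

\begin{theo}\label{t3}
Let $A=A_{n,N}$.
\begin{enumerate}
\item[(a)] Every measurable solution of $(\K)$ on $A$ solves $(\G)$ if and only if $n\le2$ or $N\le1$.
\item[(b)] Let $n=3$ and $N\ge2$. For every measurable solution $f$ of $(\K)$ there is a unique $\R$-linear form $\lambda$ on $A/\m^N$ such that
$$\G f=\lambda(\theta)+\text{constant}.$$
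Every linear form $\lambda$ occurs.
\end{enumerate}
\end{theo}

The proof occupies parts 3.2 to 3.4. Its starting point is algebraic: Kummer's equation alone forces $\G f$ to be invariant under three actions of $\mathrm{GL}_2(\Z)$, attached to three fibrations in squares of elliptic curves. Playing several elliptic fibrations against each other is an idea from the dynamics of K3 surfaces \cite{Can}.

\medskip\noindent{\bf Remark.} For $n\ge4$ and $N\ge2$ we do not determine the exact difference between the two equations. Nor do we classify the solutions of $(\K)$ on $\C$ with no regularity at all.

\section{Explicit resolution of $(\E)$ in the measurable case}

We begin with a regularity statement, valid for every $A$. Its proof combines a standard boundedness argument (see \cite{Jar}) with Abel's method of repeated differentiation.

\begin{prop}\label{reg}
Let $\omega\in A^2$ have its residue outside $S$, and put $\omega_i=U_i(\omega)$. The holomorphic solutions of $(\E)$ at $\omega$ form a finite-dimensional space. Let $\mathcal H_i$ be the space of their $i$-th components. If measurable functions $F_i$ satisfy $(\E)$ almost everywhere near $\omega$, then $F_i$ agrees almost everywhere near $\omega_i$ with an element of $\mathcal H_i\otimes\overline{\mathcal H_i}$.
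\end{prop}

\begin{proof}
For $j\ne i$, the pair $(U_i,U_j)$ is a system of coordinates at $\omega$. So each $U_j$ is a coordinate on the fibres of $U_i$, with uniform bounds on the Jacobians. For $M$ large, the eight sets $\{|F_j(U_j)|>M\}$ therefore cover less than half of each nearby fibre. Hence $|F_i|\le8M$ almost everywhere near $\omega_i$, and we may differentiate in the sense of distributions.

Let $J$ be the vector of all holomorphic derivatives of order at most $7$ of the $F_i$, composed with the $U_i$. Fix $s\in\C$ and $e_1,\dots,e_8\in A$. Take holomorphic derivatives of $(\E)$ in the eight directions $(e_l,se_l)$. With $c_i=\partial_xU_i+s\,\partial_yU_i\in A$, we find that
$$\sum_i(\partial^8F_i)(U_i)(c_ie_1,\dots,c_ie_8)$$
is a combination of the entries of $J$ with holomorphic coefficients. Nine distinct values of $s$ give a $9\times9$ matrix $(c_i^{\otimes8})$ over the local ring $A^{\otimes8}$. It is invertible, because the eighth powers of nine pairwise non-proportional binary linear forms are linearly independent.

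Thus $\partial J=BJ$, with $B$ a matrix of holomorphic $1$-forms. A holomorphic solution is then determined by $J(\omega)$. In general, the Laplacian of $J$ is a combination of its first derivatives with analytic coefficients, so $J$ is real analytic.

Write $F_i(z)=G_i(z,\bar z)$ with $G_i$ holomorphic. Then $\sum_iG_i(U_i(p),\overline{U_i(q)})=0$ for all $p,q$ near $\omega$. Fixing $q$ gives $G_i(\cdot,w)\in\mathcal H_i$ for all $w$. Fixing $p$ gives the conjugate statement in the second variable. Hence $F_i\in\mathcal H_i\otimes\overline{\mathcal H_i}$.
\end{proof}

\begin{coro}\label{glob}
The measurable solutions of $(\K)$ on $A$ form a finite-dimensional space. Each of them is locally a finite sum of products $\phi\,\overline\psi$, with $\phi$ and $\psi$ holomorphic. If $A=A_{n,N}$, then $f(u_0+\nu)$ is a polynomial in the real coordinates of $\nu\in\m$, of degree bounded independently of $u_0\in\C\setminus\{0,1\}$.
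\end{coro}

\begin{proof}
Let $\K f=\gamma$. By Proposition \ref{reg}, $f$ agrees almost everywhere with a function $\tilde f$ of the stated local form, defined above all but finitely many residues. For every $x$ and almost every $y$,
$$2f(x)=\gamma-\sum_{i\ne1}\mu_i\tilde f(U_i(x,y)).$$
By continuity in $y$, this holds whenever the right side is defined. So $f$ has the stated form near every point. In particular $f$ is determined by one germ, and finite dimensionality follows from Proposition \ref{reg}.

The dilations $\eps\mapsto s\eps$, for $s\in\R$, are endomorphisms of $A_{n,N}$. So the Taylor coefficients in $s$ of the dilated solution are solutions. The non-zero ones have different weights and are linearly independent, hence finite in number.
\end{proof}

Now take $A=\C$. Let $V$ be spanned by $e_0=dz/z$ and $e_1=dz/(z-1)$. For a word $w$ in $e_0,e_1$, let $I_w$ be its iterated integral from $\omega_i$, with the convention $dI_{we}=I_w\,e$. Let $\PP$ be the span of all the $I_w$. Put
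$$R_m=\Big\{(w_i)\in(V^{\otimes m})^9\ :\ \sum_iU_i^*w_i=0\Big\},$$
where all tensor products are over $\C$. Iterated integrals of linearly independent tensors of logarithmic forms are linearly independent \cite{Che}. So the solutions of $(\E)$ with components in $\PP$ are given by $\bigoplus_mR_m$. The holomorphic resolution can be stated as follows.

\begin{prop}[{\cite[\S2]{Pir1}, \cite{Pir2}}]\label{hol}
The spaces $R_0,R_1,R_2,R_3$ have dimensions $8,12,9,2$, and $R_m=0$ for $m\ge4$. The space of holomorphic solutions at $\omega\notin S$ is the direct sum of these spaces and of five lines, each spanned by a three-term relation. Up to signs and additive constants, the fifteen terms of these relations are $U_i$ and $1/U_i$ for $i\ne3,6,9$, and $\operatorname{arctanh}\sqrt{U_i}$ for $i=3,6,9$.
\end{prop}

We call these fifteen terms \emph{elementary}, and normalise them to vanish at $\omega$. The functions $z$, $1/z$ and $\operatorname{arctanh}\sqrt z$ are independent modulo $\PP$, since the elements of $\PP$ grow at most like powers of a logarithm and have unipotent monodromy. For a word $w=w'w''$ with $w'$ of length $p$, put $I^p_w=I_{w'}\overline{I_{w''}}$, and extend linearly.

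\begin{proof}[Proof of Theorem \ref{t1}]
Let $B_i$ be the direct sum of $\PP$ and of the lines spanned by the elementary functions of index $i$. Grade $\bigoplus_iB_i$ by \emph{types}: there is one type for each length $m\ge0$, and one for each three-term relation. By Proposition \ref{hol}, the kernel of $\bigoplus_iB_i\to\mathcal O_\omega$ is graded. So the images of the different types are in direct sum.

By Proposition \ref{reg}, the complex-valued measurable solutions form the kernel of
$$\bigoplus_iB_i\otimes\overline{B_i}\longrightarrow\mathcal O_\omega\otimes\overline{\mathcal O_\omega}.$$
This kernel splits according to pairs of types.
\begin{itemize}
\item A pair of lengths $(p,q)$ contributes the solutions $(I^p_{w_i})$ with $(w_i)\in R_{p+q}$, again by \cite{Che}.
\item An elementary type paired with the length $0$ contributes the three-term relation or its conjugate.
\item An elementary type paired with any other type contributes nothing. Indeed its terms $g,g',g''$ satisfy only the relation $g+g'+g''=0$. So $g\bar h+g'\bar h'+g''\bar h''=0$ forces $h=h'=h''$. These are functions of three different $U_i$ and vanish at $\omega$, so they are zero.
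\end{itemize}
The dimension is therefore $10+8+2\cdot12+3\cdot9+4\cdot2=77$. The space is stable under conjugation, so its real-valued elements form a real space of the same dimension.
\end{proof}

\section{Applications}

\subsection{Application to the characterisation of the trilogarithm}

\begin{proof}[Proof of Theorem \ref{t2} for measurable $f$]
We allow complex values. By Corollary \ref{glob}, $f$ is real analytic. Up to a constant, the germs of $\mu_if$ at the $\omega_i$ solve $(\E)$. So, modulo $\PP\otimes\overline\PP$, the function $f$ is a combination of $z$, $1/z$ and their conjugates near $\omega_1$, and a combination of $\operatorname{arctanh}\sqrt z$ and its conjugate near $\omega_3$. Analytic continuation from $\omega_1$ to $\omega_3$ shows that both combinations vanish. Thus $f\in\PP\otimes\overline\PP$.

Suppose $f$ is not constant, and let $\sum_{p=0}^mI^p_{w_p}$ be its part of greatest length $m\ge1$. The tensors $w_p\in V^{\otimes m}$ do not depend on the base point. By part 2, each of them satisfies
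\begin{equation}\label{sym}
\sum_i\mu_iU_i^*w=0 .
\end{equation}
Hence $m\le3$. We claim that \eqref{sym} has no non-zero solution for $m=1,2$.

On $x=y$ the arguments equal to $1$ are $U_3,U_4,U_5,U_9$. For these indices $\sum\mu_i=2$ and $\prod U_i^{\mu_i}=U_4^2$. Taking the residue along $x=y$ in every slot shows that $e_1^{\otimes m}$ does not occur in $w$. For $m=2$, taking it in a single slot then excludes $e_1\otimes e_0$ and $e_0\otimes e_1$. On $x=0$ the vanishing arguments are $U_1,U_3,U_5,U_6,U_7,U_9$, and for them $\sum\mu_i=3$. This excludes $e_0^{\otimes m}$ and proves the claim.

So $m=3$, and $w_3$ lies in a space of dimension at most $\dim R_3=2$. Now $f$ is single-valued. Consider the terms of length $2$ in its variation around $s\in\{0,1\}$. They show that the residue at $s$ of $w_{p+1}$ in its first slot equals the residue at $s$ of $w_p$ in its $(p+1)$-th slot. So $w_3=0$ would force $w_2=w_1=w_0=0$. The solutions modulo constants thus form a space of dimension at most $2$, and $\mathcal L_3$ and $\log|z|\,D_2$ span it.
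\end{proof}

The other half of Theorem \ref{t2} follows from the next statement. Its second part shows that measurability can be removed from the hypotheses of \cite[Proposition 4 and Corollary 1]{Pir1}. (For the inhomogeneous equation, subtract $\Li_3$ first.)

\begin{prop}
\begin{enumerate}
\item[(i)] A solution of $(\K)$ on $\C$ with a finite limit at $0$ is continuous.
\item[(ii)] Let $\frac{\sqrt5-1}2<\epsilon_0<1$. Let $f:\,]-\infty,1[\,\to\R$ be continuous at $0$, with $\K f$ constant for $0<x<y<\epsilon_0$. Then $f$ is continuous.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The pair $(u,v)=(U_4,U_8)$ is a system of coordinates near $x=0$, and $y=-u/v$. As $x\to0$, the six other arguments tend to $0$. So $f(u)+f(v)+f(-u/v)$ tends to a constant, locally uniformly in $y$. Take the alternating sum of this expression at
$$(u,v),\quad(ue^h,v),\quad(ue^h,ve^h),\quad(u,ve^h),$$
choosing first $x\ne0$ small and then $h$ small. We obtain
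\begin{equation}\label{sec}
f(ye^h)+f(ye^{-h})-2f(y)\longrightarrow0\qquad(h\to0),
\end{equation}
locally uniformly in $y$.

Put $g(h)=f(ye^h)-f(y)$. By \eqref{sec}, $g(2h)-2g(h)$ tends to $0$. It is bounded on a disc $|h|\le\delta$, where $\delta$ is locally independent of $y$. If $g$ is bounded near $0$, then repeated doubling bounds it on this disc. So the set of points near which $f$ is bounded is open and closed. It contains the points near $0$, hence it is everything. Finally $\ell=\limsup_{h\to0}|g(h)|$ is finite and satisfies $2\ell=\ell$.

(ii) The same argument gives continuity on $]0,\epsilon_0[$. Using only the two points $(u,v)$ and $(ue^h,v)$, we then get continuity on $]1-\epsilon_0,1[$, hence on $]0,1[$. So $f(U_7)+f(U_8)$ is continuous. Now $(U_7,U_8)$ are local coordinates for $0<x<y<\epsilon_0$. Their ranges $]-\epsilon_0,0[$ and $]-\infty,1-1/\epsilon_0[$ cover $]-\infty,0[$, so $f$ is continuous there too.
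\end{proof}

\subsection{Two algebraic consequences of Kummer's equation}

In this part $f$ is any function on $A^\flat$ with $\K f=\gamma$ constant, and all points are in general position. The substitution $y\mapsto1/y$ inverts $U_2$ and permutes the other terms of $\K f$. Hence $f(1/u)=f(u)$, and $\G f$ is symmetric in $t_0,\dots,t_3$.

Put $\langle p,q\rangle=f(-pq)+f(-p/q)$. If $x=-pq$, $y=-p/q$ and $(1-x)/(1-y)=-qr$, Kummer's equation reads
\begin{equation}\label{pqr}
2\big(\langle p,q\rangle+\langle p,r\rangle+\langle q,r\rangle\big)=f(p^2)+f(q^2)+f(r^2)+\gamma .
\end{equation}

We parametrise $t$ by Jacobi's functions of modulus $k$, as Lagrange and Legendre did for spherical triangles. Let $u_1+u_2+u_3=0$, and write $\sn_j=\sn u_j$, and so on. Put
$$\xi_j=\cn_j+i\sn_j=e^{i\varphi_j},\qquad \eta_j=\frac{ik\sn_j}{1+\dn_j},\qquad t_0=\xi_1\xi_2\xi_3,\qquad t_j=\frac{\xi_j}{\xi_{j'}\xi_{j''}} .$$
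Holomorphic functions are evaluated on elements of $A$ by their Taylor series. The addition theorem gives
\begin{equation}\label{add}
\cn_3=\cn_1\cn_2-\sn_1\sn_2\dn_3,\qquad \dn_3=\dn_1\dn_2-k^2\sn_1\sn_2\cn_3 .
\end{equation}

The six subtracted arguments of $\G f$ are the $\xi_j^2$ and the $\eta_j^2$. Indeed $t_0t_3=\xi_3^2$, and
$$\frac{(1-t_0)(1-t_3)}{(1-t_1^{-1})(1-t_2^{-1})}=\frac{\cn_3-\cos(\varphi_1+\varphi_2)}{\cn_3-\cos(\varphi_1-\varphi_2)}=\frac{\dn_3-1}{\dn_3+1}=\eta_3^2 .$$
Multiplying the analogous formulas for $\eta_1^2$ and $\eta_2^2$ gives $(1-t_0)/(1-t_3)=\xi_1\xi_2\eta_1\eta_2$ up to sign. The sign is right, since both sides are equivalent to $-k^2u_1u_2/4$ for small $u_j$. Writing $v_{ij}=(1-t_i)/(1-t_j^{-1})$, we deduce
$$v_{03}=-\xi_3\eta_1\eta_2,\qquad v_{30}=-\frac{\xi_3}{\eta_1\eta_2},\qquad v_{12}=-\frac{\eta_1}{\xi_3\eta_2},$$
together with the formulas obtained by permuting $1,2,3$.

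Finally put
$$y_0=\xi_1\eta_1,\quad y_1=-\xi_1/\eta_1,\quad y_2=-\xi_2\eta_2,\quad y_3=\xi_2/\eta_2,\qquad Y_i=y_i+y_i^{-1}.$$
Then $Y_0+Y_1=-4/k=-(Y_2+Y_3)$. So $(k,u_1,u_2)$ parametrises a dense open subset of the threefold
$$Z=\{Y_0+Y_1+Y_2+Y_3=0\}\subset(\C^*)^4 ,$$
which is the Calabi--Yau threefold studied in \cite{AO}.

\begin{prop}\label{twenty}
We have $\G f(t)=\rho(y_0,y_1,y_2,y_3)$, where
$$\rho=2\gamma+\frac12\sum_{\pm,\pm,\pm}f(y_0y_1^{\pm1}y_2^{\pm1}y_3^{\pm1})-\sum_{i<j}\langle y_i,y_j\rangle .$$
This function is invariant under permutations of the $y_i$, and under the linear action of $\mathrm{GL}_2(\Z)$ on $(u_1,u_2)$.
\end{prop}

\begin{proof}
Apply \eqref{pqr} in the following four cases. In the last two, $r$ is found from $1-v_{ij}=(1-t_it_j)/(1-t_j)$.
$$\begin{array}{c|ccc}
(x,y)&p&q&r\\ \hline
(t_0,t_3)&\xi_3&-\xi_1\xi_2&\eta_1\eta_2\\
(t_1,t_2)&1/\xi_3&-\xi_1/\xi_2&\eta_1/\eta_2\\
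(v_{01},v_{32})&\eta_3&\xi_1\eta_2&\xi_2/\eta_1\\
(v_{02},v_{31})&\eta_3&\xi_2\eta_1&\xi_1/\eta_2
\end{array}$$
The brackets $\langle p,q\rangle$ and $\langle p,r\rangle$ make up the sixteen positive terms of $\G f$. We replace them using \eqref{pqr}. The terms $\frac12f(p^2)$ cancel $f(\xi_3^2)+f(\eta_3^2)$. Up to inversion, the $q^2$ and $r^2$ are the eight products $y_0y_1^{\pm1}y_2^{\pm1}y_3^{\pm1}$. The brackets $\langle q,r\rangle$, added to $f(\xi_1^2)+f(\eta_1^2)+f(\xi_2^2)+f(\eta_2^2)$, give $\sum_{i<j}\langle y_i,y_j\rangle$. This proves the formula.

The left side is symmetric in $u_1,u_2,u_3$. The right side is symmetric in the $y_i$. It is also invariant under $u_2\mapsto-u_2$, which sends $(y_2,y_3)$ to $(1/y_3,1/y_2)$. This reflection and the permutations of the $u_j$ generate $\mathrm{GL}_2(\Z)$.
\end{proof}

These symmetries preserve $\Omega=dk\wedge du_1\wedge du_2$ up to sign. More precisely, with $\kappa_j=Y_0+Y_j$,
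\begin{equation}\label{vol}
4\,\Omega^2=\frac{(d\log t_1\wedge d\log t_2\wedge d\log t_3)^2}{\prod_{i=0}^3(1-t_i)}=\frac{(d\kappa_1\wedge d\kappa_2\wedge d\kappa_3)^2}{\prod_{i=0}^3(Y_i^2-4)} .
\end{equation}
To see this, put $s=k\sn_1\sn_2\sn_3$. By \eqref{add}, $\prod(1-t_i)=-4s^2$. Differentiate the first formula of \eqref{add} with $\varphi_1,\varphi_2$ fixed, and use the second. This gives $d\varphi_3=-s\,dk/(\dn_1\dn_2)$, hence $d\varphi_1\wedge d\varphi_2\wedge d\varphi_3=\pm s\,\Omega$ and the first equality. For the second, note that for fixed $k$
$$\frac{d\log y_0}{y_1-y_1^{-1}}=\frac{k\,du_1}{2i},\qquad\frac{d\log y_2}{y_3-y_3^{-1}}=-\frac{k\,du_2}{2i}.$$

\medskip
For the second identity we put $t=(a/c,\,c/b,\,b/d,\,d/a)$, and consider the three pairs $\{0,\infty\}$, $\{a,b\}$, $\{c,d\}$ on the projective line. Let $\{x,x'\},\{y,y'\},\{z,z'\}$ denote these pairs in any order, and write $[x,x';y,z]=\frac{(x-y)(x'-z)}{(x-z)(x'-y)}$. Up to inversion, the arguments of $\G f$ are:
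\begin{itemize}
\item with sign $+$, the twelve $[x,x';y,z]$ and the four $-\frac{(x-y)(z-x')(y'-z')}{(y-z)(x'-y')(z'-x)}$;
\item with sign $-$, the three $[x,x';y,y']$ and the three $[x,x';y,z]\,[x,x';y',z']$.
\end{itemize}
So $\G f$ defines a projective invariant $G_\sigma$ of six points with a partition $\sigma$ into pairs.

\begin{prop}\label{three}
The sum of $G_\sigma$ over the three partitions containing a given pair is constant.
\end{prop}

\begin{proof}
Let the pair be $\{0,\infty\}$. For $z_1+z_2+z_3+z_4=0$, Kummer's equation at $(-z_1/z_2,-z_3/z_4)$ reads
$$2\sum_{i<j}f\Big(-\frac{z_i}{z_j}\Big)-f\Big(\frac{z_1z_2}{z_3z_4}\Big)-f\Big(\frac{z_1z_3}{z_2z_4}\Big)-f\Big(\frac{z_1z_4}{z_2z_3}\Big)=\gamma .$$
Apply this to $z_1=a/((a-b)(a-c)(a-d))$ and its three analogues, and call the left side $K_0$. Note that $z_1z_2/(z_3z_4)=U_9(a/b,c/d)$. Comparison with the list above shows that
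$$\tfrac12\big(\K f(\tfrac ab,\tfrac cd)+\K f(\tfrac ac,\tfrac bd)+\K f(\tfrac ad,\tfrac bc)-K_0\big)=\gamma$$
accounts for all terms of $\sum G_\sigma$, except the cross-ratios which do not involve both $0$ and $\infty$.

For four points with cross-ratio $u$, put $T=f(u)+f(1-u)+f(1-1/u)$. This does not depend on their order. Let $T_{ij}$ be its value when the $i$-th and $j$-th of the six points are omitted, and let $S_i=\sum_{j\neq i}T_{ij}$. We have obtained
\begin{equation}\label{duad}
\sum_{\sigma\ni\{i,j\}}G_\sigma=\gamma-T_{ij}+\sum_{l\ne i,j}(T_{il}+T_{jl})=\gamma+S_i+S_j-3T_{ij}.
\end{equation}

Summing over $j$ gives $\sum_\sigma G_\sigma=5\gamma+\sum_jS_j+S_i$. So $S_i$ does not depend on $i$. Now take nine points. The sum of $T$ over the $4$-subsets of a $5$-subset is the same for all $5$-subsets. The inclusion matrix of $4$-subsets in $5$-subsets of a $9$-set is invertible \cite{Got}. So $T$ takes the same value on all $4$-subsets, in particular on two disjoint ones. Hence $T$ is constant, and so is \eqref{duad}.
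\end{proof}

\subsection{Application to Goncharov's equation: the upper bound}

Now $A=A_{n,N}$ and $f$ is a measurable solution of $(\K)$. A germ $v$ of holomorphic vector field at $z\in Z$ lifts to a holomorphic vector field $v^A$ on the $A$-valued points of $Z$. The lift respects brackets, and above $z$ it depends only on the $N$-jet of $v$.

We use a theorem of Lie and Cartan (see \cite{SS}). Let $\mathfrak s$ be the Lie algebra of formal divergence-free vector fields on $\C^3$. It has no closed ideal other than $0$ and $\mathfrak s$. A transitive subalgebra with linear isotropy $\mathfrak{sl}_3$ is either dense in $\mathfrak s$ or, in suitable formal coordinates, the algebra of affine divergence-free fields.

\begin{prop}\label{inv}
Let $z\in Z$ be generic, and let $v$ be any germ at $z$ which preserves $\Omega$. Then $v^A\rho=0$ at every point above $z$.
\end{prop}

\begin{proof}
\emph{Step 1: one fibration.} Let $\varpi_1=4K(k)$ and $\varpi_2=4iK'(k)$ be common periods of $\sn,\cn,\dn$. Fix $k\in A$ with generic residue, and write
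$$u_j=\alpha_j\varpi_1+\beta_j\varpi_2+\zeta_j,\qquad \alpha_j,\beta_j\in\R,\quad\zeta_j\in\m\qquad(j=1,2).$$
By Corollary \ref{glob}, $\rho$ is a polynomial in the real coordinates of $(\zeta_1,\zeta_2)$. Its coefficients are measurable functions of $(\alpha,\beta)\in(\R/\Z)^4$. By Proposition \ref{twenty}, they span a finite-dimensional space stable under $\mathrm{SL}_2(\Z)$.

A hyperbolic element $g\in\mathrm{SL}_2(\Z)$ is mixing on this torus. If the space contained non-constant functions, one of them would satisfy $\phi\circ g=c\phi+c'$ with $c,c'\in\C$. This affine map preserves the law of $\phi$, so it is a rotation of $\C$. We would get a bounded non-constant eigenfunction of $g$, which mixing forbids.

So $\rho$ does not depend on $(\alpha,\beta)$. As a polynomial in $\zeta$ it is invariant under $\mathrm{SL}_2(\Z)$, hence under $\mathrm{SL}_2(\R)$. Therefore
\begin{equation}\label{flow}
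(v^A+\overline{v^A})\rho=0\quad\text{for}\quad v=u_2\partial_{u_1},\ \ u_1\partial_{u_2},\ \ \varpi_l(k)\partial_{u_j}.
\end{equation}
These fields preserve $\Omega$ and $\kappa_1=-4/k$. Permuting the $y_i$ gives similar fields for $\kappa_2$ and $\kappa_3$. Let $\mathfrak g$ be the complex Lie algebra of germs at $z$ generated by the three families.

\emph{Step 2: $\mathfrak g$ is dense in $\mathfrak s$.} The $j$-th family spans $\ker d\kappa_j$ at $z$, so $\mathfrak g$ is transitive. The Wronskian of $\varpi_1,\varpi_2$ does not vanish, so their complex combinations have arbitrary $1$-jets. Hence the algebra generated by the $j$-th family has as linear isotropy the whole annihilator of $d\kappa_j$ in $\mathfrak{sl}_3$. The $d\kappa_j$ are independent, so these annihilators generate $\mathfrak{sl}_3$.

Suppose $\mathfrak g$ were the affine algebra. Choose affine coordinates $\ell_j$ centred at $z$, with $d\ell_j=d\kappa_j$ at $z$. For $i\ne j$, the field $\ell_j\partial_{\ell_i}$ lies in the algebra generated by the $j$-th family, so it kills $\kappa_j$. Thus $\kappa_j$ depends only on $\ell_j$. Since $\Omega$ is constant in these coordinates, \eqref{vol} shows that $\prod(Y_i^2-4)$ is a product of functions of the single variables $\kappa_j$. This is false, because $Y_i=(\pm\kappa_1\pm\kappa_2\pm\kappa_3)/2$. So $\mathfrak g$ is dense.

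\emph{Step 3.} Near a point above $z$, write $\rho=\sum_{l=1}^r\phi_l\overline{\psi_l}$ with holomorphic $\phi_l,\psi_l$ and $r$ minimal (Corollary \ref{glob}). By \eqref{flow} and the independence of the $\psi_l$, the span of the $\phi_l$ is stable under the lifts of the generators of $\mathfrak g$. The kernel of this finite-dimensional representation is an ideal of finite codimension in $\mathfrak g$. Its closure is a non-zero ideal of $\mathfrak s$, hence all of $\mathfrak s$. So the given $v$ has the same $N$-jet as an element of the kernel. Therefore $v^A\phi_l=0$ at our point, for every $l$.
\end{proof}

By \eqref{vol}, both $t$ and the $y_i$ give local coordinates at a generic point. Choose local coordinates $X_1,X_2,X_3$ there with $\Omega=dX_1\wedge dX_2\wedge dX_3$. A point above the origin is then some $x\in\m^3$. Since $\G f$ is real, Proposition \ref{inv} says that its differential at $x$ kills $v(x)\in A^3$ for every divergence-free $v$. Recall also that $\G f$ is real analytic on a connected domain.

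\medskip\noindent\emph{The case $n\le2$.} For generic $x$, the elements $x_1,x_2$ generate $A$. Write $x_3=Q(x_1,x_2)$. For any polynomials $P_1,P_2,P_3$ in $X_1,X_2$, the field
$$v=\big(P_1,\ P_2,\ P_3-(X_3-Q)(\partial_1P_1+\partial_2P_2)\big)$$
is divergence-free, and $v(x)$ is an arbitrary element of $A^3$. So $\G f$ is constant.

\medskip\noindent\emph{The case $N\le1$.} Write $u=u_0+\sum\nu_l\eps_l$. Scaling the $\eps_l$ separately shows that each monomial $g(u_0)\nu^I\bar\nu^{I'}$ of $f$ solves $(\K)$. By polarisation, it solves $(\K)$ or $(\G)$ exactly when $g(u_0)\nu_1^{|I|}\bar\nu_1^{|I'|}$ does on $A_{1,1}$. So the previous case applies.

\medskip\noindent\emph{The case $n=3$, $N\ge2$.} By \eqref{vol}, $\theta=4\det(\partial x_j/\partial\eps_i)^2$. Suppose $x_1,x_2,x_3$ generate $A$. Then each tangent vector is $v(x)$ for a unique polynomial field $v$ of degree at most $N$, and it changes $\theta$ by $2\theta\,(\operatorname{div}v)(x)$. So $\theta$ is a submersion to $A/\m^N$, and $d\,\G f$ kills $\ker d\theta$. By analyticity, $\G f$ is a function of $\theta$ near every generic point.

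Let $\theta_1,\theta_2,\theta_3$ be the values of $\theta$ for the three partitions of $\{a,b,c,d\}$. Their numerators are equal. For the partition $\{a,b\},\{c,d\}$ the denominator is
$$\prod(1-t_i)=\frac{(a-c)(a-d)(b-c)(b-d)}{abcd}.$$
The identity $(a-b)(c-d)+(a-c)(d-b)+(a-d)(b-c)=0$ therefore gives $\theta_1+\theta_2+\theta_3=0$. The ratio $-\theta_2/\theta_1$ is a cross-ratio of $a,b,c,d$. Fields tangent to its level surfaces have arbitrary divergence, so $(\theta_1,\theta_2)$ is generically a submersion.

Proposition \ref{three} now reads, on an open subset of $(A/\m^N)^2$,
$$F_1(\theta_1)+F_2(\theta_2)+F_3(-\theta_1-\theta_2)=\text{constant},$$
with real analytic $F_j$. Taking mixed derivatives shows that the $F_j$ are affine. Hence $\G f=\lambda(\theta)+\text{constant}$, first locally and then everywhere. The form $\lambda$ is unique because $\theta$ takes an open set of values.

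\subsection{Application to Goncharov's equation: the missing solutions}

It remains to realise every $\lambda$ when $n=3$ and $N\ge2$. This also proves the ``only if'' part of Theorem \ref{t3}(a), since $A_{n,N}$ maps onto $A_{3,2}$ for $n\ge3$ and $N\ge2$.

Let $\mathcal O=\C[[\eps_1,\eps_2,\eps_3]]$. For $u\in\mathcal O$, let $Hu$ be the Hessian matrix and $Qu=\nabla u\,(\nabla u)^{\mathsf T}$. Let $D$ be the symmetric trilinear form with $D(M,M,M)=\det M$. When $u$ and $1-u$ are units, put
$$\Phi(u)=\frac{3D(Hu,Hu,Qu)}{u^3(1-u)^2}=\frac{-1}{u^3(1-u)^2}\det\begin{pmatrix}Hu&\nabla u\\(\nabla u)^{\mathsf T}&0\end{pmatrix}.$$

The map $w\mapsto H\log w=Hw/w-Qw/w^2$ is a homomorphism from $\mathcal O^\times$ to symmetric matrices. If $L$ is another one, put
$$\Psi_L(u)=D\big(H\log u,H\log u,L(1-u)\big)-D\big(H\log u,H\log(1-u),L(u)\big).$$
This is a linear function of $u\otimes(u\wedge(1-u))$. Modulo torsion, these tensors add up to zero in the sums of Kummer and of Goncharov \cite{Gon,Gan}. So $\K\Psi_L=\G\Psi_L=0$. Since $Qu$ has rank at most one, $D(Qu,Qu,\cdot)=0$. Expanding then gives, for any symmetric $M$,
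\begin{equation}\label{var}
\frac{D(H\log u,H\log u,M)}{u-1}-\frac{D(H\log u,H\log(1-u),M)}{u}=\frac{D(Hu,Qu,M)}{u^3(1-u)^2}.
\end{equation}

\begin{prop}\label{hess}
We have $\K\Phi=0$ and $\G\Phi=-3\theta$ in $\mathcal O$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a derivation from $\mathcal O$ to symmetric matrices. All of the above remains valid with $H+\Gamma$ in place of $H$. By \eqref{var}, this replacement changes $\Phi$ by $6\Psi_L$, where $L(w)=\Gamma w/w$ and $\Psi_L$ is formed with $H+\Gamma/2$. So it changes neither $\K\Phi$ nor $\G\Phi$.

By the chain rule, the Hessian forms of two coordinate systems differ by such a derivation. We may thus compute in any coordinates, and multiply by the square of the Jacobian. Both claims are rational identities in $2$-jets, so it suffices to treat generic arguments. In coordinates which include $x$ and $y$, each $\Phi(U_i)$ is a determinant with a zero row. This proves $\K\Phi=0$.

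For $\G\Phi$ take the coordinates $a,b,c$, with $d=1$. Each argument is a product $u=\pm\prod\ell_j^{e_j}$ of linear forms in $a,b,c,d$, with $\sum e_j=0$. The bordered Hessian of $u$ is $u^4$ times that of $\log u$. So the Cauchy--Binet formula gives
$$\Phi(u)=-\frac{u}{(1-u)^2}\sum_{|I|=4}\det(\ell_j)_{j\in I}^2\ \prod_{j\in I}\frac{e_j}{\ell_j^2}.$$
This vanishes for the fifteen cross-ratios, whose forms span a space of dimension at most $3$. Put $\Delta=ab-cd$, $P=(a-c)(b-d)$ and $P'=(a-d)(b-c)$. The values of $abcd\,\Delta^2\,\Phi(u)$ on the four remaining arguments with sign $+$ are
$$\frac{b(c-a)}{c(b-d)}\mapsto\frac{ad}{P},\qquad\frac{a(d-b)}{d(a-c)}\mapsto\frac{bc}{P},\qquad\frac{d(b-c)}{b(d-a)}\mapsto\frac{ac}{P'},\qquad\frac{c(a-d)}{a(c-b)}\mapsto\frac{bd}{P'} .$$
On the three remaining arguments with sign $-$ they are $ab/(cd)\mapsto-1$ and
$$\frac{d(c-a)(c-b)}{c(d-a)(d-b)}\mapsto\frac{ab\,(4ab-(c+d)^2)}{PP'},\qquad\frac{b(a-c)(a-d)}{a(b-c)(b-d)}\mapsto\frac{cd\,(4cd-(a+b)^2)}{PP'} .$$
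Finally,
$$(ad+bc)P'+(ac+bd)P+PP'-ab\big(4ab-(c+d)^2\big)-cd\big(4cd-(a+b)^2\big)=-3\Delta^2 .$$
So $\G\Phi=-3/(abcd\,PP')$, which is $-3\theta$ in these coordinates.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t3}]
Let $L(w)$ be the homogeneous part of degree $N-1$ of $H\log w$. Replace $u$ by $u+\delta$, with $\delta\in\m^{N+1}$. Since $N\ge2$, we have $\m^{2N-2}\subset\m^N$. So, modulo $\m^N$, the function $\Phi$ changes by
$$\frac{6D(Hu,Qu,H\delta)}{u^3(1-u)^2}.$$
By \eqref{var}, $6\Psi_L$ changes by the same amount. Hence $\Phi-6\Psi_L$ induces a holomorphic map $A^\flat\to A/\m^N$. By Proposition \ref{hess}, the function
$$f=-\tfrac13\,\lambda(\Phi-6\Psi_L)$$
satisfies $\K f=0$ and $\G f=\lambda(\theta)$.
\end{proof}

\noindent{\bf Remarks.} {\bf 1.} Solutions pull back along surjections of algebras. So $(\K)$ implies $(\G)$ for measurable functions on every $A$ generated by two elements.

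{\bf 2.} Theorem \ref{t2} needs some hypothesis, even for its last assertion. Choose algebraically independent $t_1,t_2,t_3\in\C$, and extend the $\partial/\partial t_j$ to commuting derivations of $\C$. Taylor's formula gives a ring homomorphism $\C\to A_{3,2}$. Compose it with one of the solutions above, with $\lambda$ chosen so that $\G f(t)\neq0$. The result solves $(\K)$ on $\C$. It does not solve $(\G)$, because its $22$-term sum vanishes at algebraic points.

{\bf 3.} Boundedness cannot replace the hypotheses in the first assertion of Theorem \ref{t2}: consider $\mathcal L_3\circ\tau$ for a discontinuous automorphism $\tau$ of $\C$. We do not know whether every bounded solution of $(\K)$ solves $(\G)$.

\end{document}
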